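\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{idea}[equation]{Idea of proof}
\newtheorem*{credits}{Credits}
\newtheorem*{readernote}{Note to the reader}

\newcommand{\e}{\varepsilon}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ol}{\overline}

\title[Double recurrence from independence]{Double recurrence from independence in mixing probability groups}
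\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tserunyan's theorem that mixing probability groups are doubly recurrent, which extends a theorem of Bergelson and Tao on quasirandom groups. The proof needs no van der Corput argument, no case distinction, and no estimates. Mixing makes the three random variables $g$, $g^{-1}x$, $g^{-1}xg$ independent, so mixing can then be applied to each of them separately, and the substitution $g\mapsto gh$ finishes the proof. In the same setup, a second moment computation shows that $\e$-mixing implies $\sqrt{3\e}$-double recurrence, improving the known bound $3\sqrt{\e}$.
\end{abstract}

\maketitle
\tableofcontents

\begin{readernote}
Anyone who knows the definitions from \cite{Tse} can go straight to Subsection~\ref{sub:proof}, which contains the whole proof of the main theorem. No lemma or theorem of \cite{Tse} is used.
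\end{readernote}

\section{Probability groups and three of their actions}

We first recall the setting, which is due to Tserunyan \cite[Section 2]{Tse}. Its main examples are compact groups with Haar measure and their ultraproducts with Loeb measure. Multiplication in an ultraproduct may fail to be measurable for the product $\sigma$-algebra, so each power of the group is given a $\sigma$-algebra of its own.

\subsection{Probability groups}

\begin{defn}\label{defn:group}
A \emph{probability group} is a group $G$ together with a $\sigma$-algebra $\BC^{(k)}$ on $G^k$ and a countably additive probability measure $\mu^{(k)}$ on $\BC^{(k)}$, for each $k\ge1$, subject to the following conditions.
\begin{enumerate}[(i)]
\item Permuting coordinates and deleting coordinates are measurable, measure-preserving maps between the powers of $G$.
\item Repeating the first coordinate, inverting it, and replacing the first two coordinates by their product are measurable maps between the powers of $G$.
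\item If $A\in\BC^{(k+l)}$, then its fibers $A_x$, $x\in G^k$, lie in $\BC^{(l)}$, and $x\mapsto\mu^{(l)}(A_x)$ is a measurable function with integral $\mu^{(k+l)}(A)$.
\item Left translations, right translations, and inversion preserve $\mu:=\mu^{(1)}$.
\end{enumerate}
\end{defn}

A map $G^n\to G^k$ whose coordinates are group words is a composition of maps from (i) and (ii), so it is measurable. By approximation with simple functions, (iii) gives Fubini's theorem for nonnegative and for integrable functions, and by (i) the variables may be integrated in any order. These two facts account for all measurability statements and all changes in the order of integration below.

We write $dx$ for $d\mu(x)$, $\int f$ for $\int_G f\,d\mu$, and $L^2(G^k)$ for the complex Hilbert space $L^2(G^k,\BC^{(k)},\mu^{(k)})$. Inner products are linear in the first argument.

\subsection{Translations and conjugation}

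Left translation, right translation, and conjugation give unitary representations of $G$ on $L^2(G)$:
\[
(g\cdot_\ell f)(x):=f(g^{-1}x),\qquad
(g\cdot_r f)(x):=f(xg),\qquad
(g\cdot_c f)(x):=f(g^{-1}xg).
\]
For $a\in\{\ell,r,c\}$, we denote by $P_a$ the orthogonal projection onto the vectors fixed by the representation $a$.

\begin{obs}\label{obs:mean}
For $f\in L^2(G)$, both $P_rf$ and $P_\ell f$ equal the constant $\int f$.
\end{obs}

\begin{proof}
If $u$ is fixed by $r$, then $\iint|u(xg)-u(x)|\,dx\,dg=0$. Hence there is an $x$ with $u(xg)=u(x)$ for a.e.\ $g$, so $u$ is a.e.\ constant. For $\ell$, replace $xg$ by $g^{-1}x$.
\end{proof}

\section{Mixing}

\begin{defn}\label{defn:mixing}
The action $a\in\{\ell,r,c\}$ is \emph{mixing} if for all $u,v\in L^2(G)$,
\begin{equation}\label{eq:mixing}
\gen{u,g\cdot_a v}=\gen{u,P_av}\qquad\text{for a.e.\ }g\in G.
\end{equation}
We say that $G$ is \emph{mixing} if these three actions are.
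\end{defn}

In \cite{Tse}, the right side of \eqref{eq:mixing} is written in the equivalent form $\gen{P_au,P_av}$, and a mixing group is required to satisfy the identity for \emph{all} its measure-preserving actions, among which are $\ell$, $r$, and $c$. Our definition asks for no more than that, so what we prove applies to every group that is mixing in the sense of \cite{Tse}. The motivating examples are the ultra quasirandom groups of Bergelson and Tao \cite{BT}.

\section{Double recurrence}

Given $f_1,f_2,f_3\in L^\infty(G)$, we use throughout the notation
\begin{equation}\label{eq:TL}
T(g):=\int f_1\,(g\cdot_\ell f_2)\,(g\cdot_c f_3),
\qquad
L:=\int f_1\,(P_\ell f_2)\,(P_cf_3).
\end{equation}
The function $T$ is bounded and measurable.

\begin{defn}
A probability group $G$ is \emph{doubly recurrent} if $T=L$ almost everywhere for every choice of $f_1,f_2,f_3\in L^\infty(G)$.
\end{defn}

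\subsection{From mixing to double recurrence}

Our aim is a new proof of the following result, \cite[Theorem 4.3]{Tse}.

\begin{theorem}[Tserunyan]\label{thm:main}
If a probability group is mixing, then it is doubly recurrent.
\end{theorem}

The case of ultra quasirandom groups is \cite[Theorem 41]{BT}. Bergelson and Tao proved it with idempotent ultrafilters and deduced that, in a highly quasirandom finite group, the quadruple $(g,x,gx,xg)$ is nearly equidistributed with respect to product sets, apart from the constraint that its last two entries are conjugate. Austin \cite{Aus} then gave an effective proof for compact groups, using Schur's lemma and repeated applications of Cauchy--Schwarz.

\begin{idea}
We test $T$ against a function $f_0$. The integral $\int f_0T$ pairs $f_1(x)$ with the product $f_0(g)f_2(g^{-1}x)f_3(g^{-1}xg)$. Replacing $g$ by $gh$ does not change this pairing, but it moves $f_0$, $f_2$, $f_3$ by the element $h$ under the actions $r$, $\ell$, $c$. Mixing says that, for a typical $h$, each of the moved functions behaves in inner products like its invariant part. The same is true of their product, because the three arguments are independent. So we may replace all three functions by their invariant parts, and this turns $\int f_0T$ into $L\int f_0$.
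\end{idea}

\begin{remark}
The simplest earlier proofs that we know are the two in \cite{Tse}. Both treat the cases $P_cf_3=f_3$ and $P_cf_3=0$ separately. In the second case, both use a van der Corput lemma to pass to the derivatives $f_2\,(h\cdot_\ell f_2)$ and $f_3\,(h\cdot_cf_3)$. That lemma is obtained in \cite[Section 4]{Tse} from a Ramsey argument and Bessel's inequality, and in \cite[Section 5]{Tse} from a Cauchy--Schwarz argument of Austin. The proof below has a single case, and it never multiplies the integrand by a shifted copy of itself. What takes the place of the van der Corput lemma is the fact that a subset of a Hilbert space, together with its orthogonal complement, spans a dense subspace.
\end{remark}

\begin{credits}
The independence in Step 1 below is the exact form of Gowers's theorem on the triples $(x,y,xy)$ in a quasirandom group \cite{Gow}. Step 2 adapts the classical proof that a product of mixing systems is mixing. The closest relative of the argument as a whole is Ryzhikov's joining proof of Furstenberg's multiple recurrence theorem for weakly mixing transformations, see \cite[Section 3]{Ryz} and \cite[Subsection 2.1.1]{dlR}. It too combines the independence of all coordinates but one with a symmetry that fixes the remaining coordinate. Here we count the acting element $g$ among the independent coordinates, which is what yields a conclusion for almost every $g$, and not only on average.
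\end{credits}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

For functions $u,v,w$ on $G$, define a function on $G^2$ by
\[
[u,v,w](g,x):=u(g)\,v(g^{-1}x)\,w(g^{-1}xg),
\]
and call it a \emph{bracket} if $u,v,w\in L^2(G)$. Directly from the definition,
\begin{equation}\label{eq:shift}
[u,v,w](gh,x)=[h\cdot_ru,\;h\cdot_\ell v,\;h\cdot_cw](g,x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be mixing and fix $f_0,f_1,f_2,f_3\in L^\infty(G)$.

\smallskip\noindent\emph{Step 1: Independence.}
For measurable $A,B,C\subseteq G$, the substitution $x=gy$ and the mixing of $r$ give
\[
\iint[1_A,1_B,1_C](g,x)\,dx\,dg=\int_A\gen{1_B,g\cdot_r1_C}\,dg=\mu(A)\mu(B)\mu(C).
\]
Thus $g$, $g^{-1}x$, $g^{-1}xg$ are independent random variables on $(G^2,\mu^{(2)})$, each with law $\mu$. It follows that brackets are well-defined elements of $L^2(G^2)$ and that
\begin{equation}\label{eq:product}
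\big\langle[u,v,w],[u',v',w']\big\rangle=\gen{u,u'}\gen{v,v'}\gen{w,w'}.
\end{equation}

\smallskip\noindent\emph{Step 2: Mixing in each factor.}
Put
\[
F_h:=[h\cdot_rf_0,\;h\cdot_\ell f_2,\;h\cdot_cf_3],
\qquad
F_*:=[P_rf_0,\;P_\ell f_2,\;P_cf_3].
\]
We claim that every $H\in L^2(G^2)$ satisfies
\begin{equation}\label{eq:weak}
\gen{H,F_h}=\gen{H,F_*}\qquad\text{for a.e.\ }h\in G.
\end{equation}
If $H$ is a bracket, expand both sides by \eqref{eq:product} and apply \eqref{eq:mixing} to each of the three factors. If $H$ is orthogonal to all brackets, both sides are zero. Functions of these two kinds span a dense subspace of $L^2(G^2)$. The functions $H$ satisfying \eqref{eq:weak} form a closed subspace, since a countable union of null sets is null. This proves the claim.

\smallskip\noindent\emph{Step 3: Invariance.}
Take $H(g,x):=\ol{f_1(x)}$. By \eqref{eq:shift}, for every $h$,
\[
\gen{F_h,H}=\int f_0(gh)\,T(gh)\,dg=\int f_0T.
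\]
On the other hand, $P_rf_0$ is the constant $\int f_0$, while $P_\ell f_2$ and $P_cf_3$ are fixed by $\ell$ and $c$ respectively, so $\gen{F_*,H}=L\int f_0$. Now \eqref{eq:weak} gives $\int f_0\,(T-L)=0$. As $f_0\in L^\infty(G)$ was arbitrary, $T=L$ almost everywhere.
\end{proof}

\section{The approximate case}

Tserunyan also proved that an $\e$-mixing probability group is $3\sqrt\e$-doubly recurrent for $\e\le1$ \cite[Theorem 5.6]{Tse}. We now recover this, with a smaller constant. Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{credits}
The density argument of Step 2 gives no rate, so here we compute a second moment instead. The expansion of $\norm{\Phi}_2^2$ below is the one behind Austin's proof of \cite[Lemma 5.4]{Tse} and Tserunyan's application of that lemma. The difference is that we keep the test function $f_0$ and treat it in the same way as $f_2$ and $f_3$. This removes the case distinction, and with it the additive term in the bound $\e+\sqrt{3\e}$ that the proof in \cite{Tse} yields.
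\end{credits}

\subsection{Mixing and double recurrence with an error}

\begin{defn}
Let $\e\ge0$. A probability group $G$ is \emph{$\e$-mixing} if for each $a\in\{\ell,r,c\}$ and all $u,v\in L^2(G)$,
\[
\int\big|\gen{u,g\cdot_av}-\gen{u,P_av}\big|\,dg\le\e\norm{u}_2\norm{v}_2.
\]
It is \emph{$\e$-doubly recurrent} if $\int|T-L|\le\e$ whenever the functions $f_1,f_2,f_3$ in \eqref{eq:TL} are bounded by $1$ in absolute value.
\end{defn}

As before, \cite{Tse} imposes the mixing inequality on all measure-preserving actions, and we need only three of them. The substitution $x=gy$ gives $\iint[u,v,w]=\int u(g)\gen{v,g\cdot_r\ol w}\,dg$. So in an $\e$-mixing group, for $u\in L^\infty(G)$ and $v,w\in L^2(G)$, we have the following approximate form of Step 1:
\begin{equation}\label{eq:approx}
\Big|\iint[u,v,w]-\int u\int v\int w\Big|\le\e\norm{u}_\infty\norm{v}_2\norm{w}_2.
\end{equation}

\subsection{From approximate mixing to approximate double recurrence}

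\begin{theorem}\label{thm:quant}
If a probability group is $\e$-mixing, then it is $\sqrt{3\e}$-doubly recurrent.
\end{theorem}

\begin{proof}
Let $f_1,f_2,f_3$ be bounded by $1$, and choose a measurable $f_0$ with $|f_0|=1$ and $f_0\,(T-L)=|T-L|$. Put
\[
F:=[f_0,f_2,f_3],\qquad
\Phi(x):=\int F(g,x)\,dg,\qquad
\Psi:=\Big(\int f_0\Big)\Big(\int f_2\Big)P_cf_3,
\]
and let $s:=\norm{\Psi}_2$. By Observation~\ref{obs:mean},
\[
\int|T-L|=\int f_1\,(\Phi-\Psi)\le\norm{\Phi-\Psi}_2.
\]
We bound the right side by estimating $\gen{\Phi,\Psi}$ and $\norm{\Phi}_2^2$.

Since $\Psi$ is fixed by $c$, we have $\gen{\Phi,\Psi}=\iint[f_0,f_2,f_3\ol\Psi]$ and $(\int f_0)(\int f_2)\gen{f_3,\Psi}=s^2$. Hence \eqref{eq:approx} gives
\begin{equation}\label{eq:cross}
\big|\gen{\Phi,\Psi}-s^2\big|\le\e s.
\end{equation}

Next, write the second copy of the variable $g$ as $gh$ and use \eqref{eq:shift}:
\begin{align*}
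\norm{\Phi}_2^2
&=\iiint F(g,x)\,\ol{F(gh,x)}\,dx\,dg\,dh\\
&=\int\Big(\iint\big[f_0\,\ol{h\cdot_rf_0},\;f_2\,\ol{h\cdot_\ell f_2},\;f_3\,\ol{h\cdot_cf_3}\big]\Big)\,dh.
\end{align*}
By \eqref{eq:approx}, this is within $\e$ of $\int\alpha\beta\gamma$, where
\[
\alpha(h):=\gen{f_0,h\cdot_rf_0},\qquad
\beta(h):=\gen{f_2,h\cdot_\ell f_2},\qquad
\gamma(h):=\gen{f_3,h\cdot_cf_3}.
\]
Let $p:=\norm{P_rf_0}_2^2$, $q:=\norm{P_\ell f_2}_2^2$, and $t:=\norm{P_cf_3}_2^2$, so that $pqt=s^2$. The function $f:=f_0-P_rf_0$ satisfies $\gen{f,h\cdot_rf}=\alpha(h)-p$ and $\norm{f}_2^2\le1-p$, so $\e$-mixing gives $\int|\alpha-p|\le\e(1-p)$. In the same way, $\int|\beta-q|\le\e(1-q)$ and $\int|\gamma-t|\le\e(1-t)$. As $|\beta|,|\gamma|\le1$,
\begin{align*}
\int|\alpha\beta\gamma-pqt|
&\le\int|\alpha-p|+p\int|\beta-q|+pq\int|\gamma-t|\\
&\le\e\big((1-p)+p(1-q)+pq(1-t)\big)=\e(1-s^2).
\end{align*}
Thus $\norm{\Phi}_2^2\le s^2+\e(2-s^2)$. Together with \eqref{eq:cross}, this yields
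\[
\norm{\Phi-\Psi}_2^2\le s^2+\e(2-s^2)-2(s^2-\e s)+s^2=\e\big(3-(1-s)^2\big)\le3\e.\qedhere
\]
\end{proof}

Following Gowers \cite{Gow}, call a compact Hausdorff group \emph{$D$-quasirandom} if each of its nontrivial continuous unitary representations has dimension at least $D$. Let $\pi$ be a continuous unitary representation of such a group, and let $P$ be the projection onto its fixed vectors. Schur orthogonality gives
\[
\int\big|\gen{u,\pi(g)v}-\gen{Pu,Pv}\big|^2\,dg\le D^{-1}\norm{u}^2\norm{v}^2
\]
for all vectors $u,v$; see \cite[Corollary 3 and the remark following it]{Aus}. The group is therefore $D^{-1/2}$-mixing, and Theorem~\ref{thm:quant} improves the bound $3D^{-1/4}$ of \cite{Tse}.

\begin{cor}
A $D$-quasirandom compact Hausdorff group, with its Haar measure, is $\sqrt3\,D^{-1/4}$-doubly recurrent.
\end{cor}

\end{document}
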